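# A short proof that symplectic cohomology with support is invariant under aspherical perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that symplectic cohomology with support on a compact set is unchanged by suitable aspherical perturbations of the symplectic form away from that set. We give a simpler proof. An elementary inequality shows that the action functional of one form increases along the Floer trajectories of the other, uniformly over a cofinal sequence of nondegenerate Hamiltonians. Continuation maps then give an explicit filtered homotopy equivalence between the two Floer telescopes, before any completion is taken.

## 1. Introduction

Let $M$ be a closed manifold, $K\subset M$ a compact set and $U$ an open neighbourhood of $K$. A symplectic form is *aspherical* if it vanishes on $\pi_2(M)$. Two symplectic forms $\omega,\omega'$ are *adjacent* if they tame a common almost complex structure. They are *$U$-comparable* if $\omega=\omega'$ on $U$ and, for every sequence of maps $u_k:(D^2,\partial D^2)\to(M,U)$,
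$$\int u_k^*\omega\to+\infty\iff\int u_k^*\omega'\to+\infty .$$

**Theorem A** (Sun [Su, Theorem 1.3]). *If $\omega,\omega'$ are adjacent, aspherical and $U$-comparable, then $SH_M^*(K,\omega)\cong SH_M^*(K,\omega')$.*

**Previous work.** To my knowledge, Sun's is the only existing proof. It uses Hamiltonians that are constant outside $U$, so that the two Floer equations coincide. These Hamiltonians are degenerate, and the proof has four stages:

1. It builds action-truncated Floer theory for them, using a compactness lemma from [SUV].
2. It compares the truncations for $\omega$ and $\omega'$ through a doubly truncated complex and auxiliary sequences of cut-offs.
3. It assembles the truncations by homotopy inverse limits, using the Milnor sequence and the Mittag-Leffler condition.
4. For each form, it shows that the resulting model computes $SH^*_M(K)$.

**What is new.** We work directly with the nondegenerate telescopes in the definition of $SH^*_M(K)$, so none of these four stages is needed. They are replaced by one elementary inequality (Lemma 1), the usual continuation argument, and two explicit formulas (Lemma 3). We obtain the following chain-level statement, which does not assume comparability.

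**Theorem B.** *Let $\omega,\omega'$ be adjacent, aspherical and equal on $U$. There are acceleration data $\mathcal D$ for $(K,\omega)$ and $\mathcal D'$ for $(K,\omega')$ such that:*

- *each of their one-periodic orbits is constant or lies in $U$;*
- *$\operatorname{tel}(\mathcal D)$ and $\operatorname{tel}(\mathcal D')$, both filtered by the $\omega$-action, are filtered chain homotopy equivalent.*

Theorem A follows because comparability forces the two actions to be equal on such orbits (Lemma 4). The equivalence therefore identifies all action windows as well, whereas the isomorphism in [Su] is unfiltered.

**Credit.** The use of a common tame almost complex structure, and of Hamiltonians that are flat (for us, nearly flat) outside $U$, comes from [Su]. Using the action of one symplectic form as a Lyapunov function for the Floer equation of another is an idea of Ritter [R, §6]. Continuation maps with a varying symplectic form appear in [BF, Z, BR, GM], with energy estimates for small changes of the form. Our inequality needs no smallness of $\omega'-\omega$, and its constants do not depend on the Hamiltonian near $K$.

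We use no result of [Su]. The outside inputs are the well-definedness of $SH^*_M(K)$ and the standard Floer theory of nondegenerate Hamiltonians, stated in §4.

## 2. The definition

We follow the conventions of [Su], which are based on [V, BSV]. Let $S^1=\mathbb R/\mathbb Z$. A Hamiltonian $H:S^1\times M\to\mathbb R$ has vector field $X_H$ given by $\omega(X_H,\cdot)=dH$, where $d$ is taken along $M$. A contractible loop $\gamma$ with capping disc $u$ has $\omega$-action
$$\mathcal A_H(\gamma)=\int_0^1H(t,\gamma(t))\,dt+\int u^*\omega .$$
The first variation is
$$d\mathcal A_H(\gamma)\,\xi=\int_0^1\omega(\xi,\dot\gamma-X_H)\,dt. \tag{1}$$

For nondegenerate $H$ and a regular loop of tame almost complex structures, the Floer complex $CF(H)$ is freely generated over $\mathbb Z$ by the contractible one-periodic orbits. It is graded mod $2$, or by $\mathbb Z$ if $c_1$ vanishes on $\pi_2(M)$.

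An *acceleration datum* $\mathcal D$ for $K$ consists of such data for a sequence $H_1<H_2<\cdots$ that tends to $0$ on $K$ and to $+\infty$ off $K$, together with regular monotone homotopies between consecutive terms. Put $P=\bigoplus_nCF(H_n)$, and let $h:P\to P$ be the sum of the continuation maps $CF(H_n)\to CF(H_{n+1})$. The telescope $\operatorname{tel}(\mathcal D)$ is
$$T(P,h)=P\oplus P[1],\qquad \delta(x,y)=(dx+y-hy,\,-dy). \tag{2}$$
Let $T_{\ge b}$ be the span of the generators of action at least $b$. Then
$$SH^*_M(K,\omega)=H^*\Big(\varprojlim_{b\to+\infty}T/T_{\ge b}\Big),$$
where the limit is taken in each degree. This group does not depend on $\mathcal D$.

A linear map is *filtered* if it sends each generator to a combination of generators of no smaller action. A *filtered homotopy equivalence* is one in which both chain maps and both homotopies are filtered. Filtered maps act compatibly on all the quotients $T/T_{\ge b}$. Hence a filtered homotopy equivalence of telescopes induces a homotopy equivalence of their completions.

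## 3. The inequality

Assume the hypotheses of Theorem B. Let $J_*$ be tamed by $\omega$ and $\omega'$. The forms
$$\omega_\lambda=(1-\lambda)\omega+\lambda\omega',\qquad \lambda\in[0,1],$$
all tame $J_*$. So they are symplectic; they are also aspherical and agree on $U$. Write $X^\lambda_H$ for the Hamiltonian vector field with respect to $\omega_\lambda$. The symbol $\mathcal A$ always denotes the action for $\omega=\omega_0$.

Fix the following:

- an embedding $M\subset\mathbb R^N$, with the induced metric;
- an open set $V$ with $K\subset V\subset\overline V\subset U$;
- a number $\rho>0$ such that every path from $\overline V$ to $M\setminus U$ has length at least $\rho$;
- a Morse function $f$ on $M$.

Put $Y_\lambda=X_f^\lambda$. Two small numbers $\varepsilon,\kappa\in(0,1)$ will be fixed in Lemma 1.

Call a Hamiltonian *adapted* if it is the sum of $\varepsilon f$, a constant, and a function with compact support in $S^1\times V$. Adapted Hamiltonians form a convex set. For any Hamiltonian $H$, put
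$$e(H)=\inf\{\|dH-dG\|_{C^0}: G\text{ adapted}\}.$$
The function $e$ is convex and $C^1$-continuous, and it vanishes on adapted Hamiltonians. Also put
$$\mathcal J=\{J_*\exp S:\ S\in C^\infty(\operatorname{End}TM),\ SJ_*=-J_*S,\ \|S\|_{C^0}<\kappa\}.$$
For small $\kappa$ this is an open neighbourhood of $J_*$ among almost complex structures, and its elements are tamed by every $\omega_\lambda$. We regard $\mathcal J$ as a convex set through the coordinate $S$. The only purpose of $e$ and $\mathcal J$ is to leave room for transversality.

Below, $\|\cdot\|$ is the $L^2$ norm along a loop.

**Lemma 1.** *For sufficiently small $\varepsilon$ and $\kappa$ there are constants $c,C>0$ with the following property. For every Hamiltonian $H$, every $\lambda\in[0,1]$, every loop $J_t$ in $\mathcal J$ and every smooth loop $\gamma$ in $M$, the vector fields $a_\mu=\dot\gamma-X_H^\mu(\gamma)$ satisfy*
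$$\int_0^1\omega(a_0,J_ta_\lambda)\,dt\ \ge\ c\|a_\lambda\|^2-C\,e(H)^2. \tag{3}$$
*If $H$ is adapted, then every one-periodic orbit of $X^\lambda_H$ that meets $V$ lies in $U$, and every one that misses $V$ is constant and nondegenerate.*

*Proof.* The constants implicit in $O(\cdot)$ and $\gtrsim$ are independent of $\varepsilon,\kappa,\lambda,H,J_t$ and $\gamma$. We first show that, for adapted $H$ and small $\varepsilon$,
$$\int_0^1\omega(a_0,J_*a_\lambda)\,dt\ \gtrsim\ \|a_0\|^2+\|a_\lambda\|^2. \tag{4}$$
On $U$ we have $X^\lambda_H=X^0_H$, and off $V$ we have $X_H^\lambda=\varepsilon Y_\lambda$. In particular $|a_0-a_\lambda|=O(\varepsilon)$ everywhere.

*Case 1: $\gamma$ lies in $U$.* Then $a_0=a_\lambda$, and (4) follows from tameness.

*Case 2: $\gamma$ meets both $V$ and $M\setminus U$.* Then $\gamma$ contains an arc in $M\setminus V$ of length at least $\rho$. On this arc $|a_\lambda|\ge|\dot\gamma|-O(\varepsilon)$, so
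$$\|a_\lambda\|\ge\int_0^1|a_\lambda|\,dt\ge\rho-O(\varepsilon)\ge\rho/2 .$$
Hence $\|a_0-a_\lambda\|=O(\varepsilon)\|a_\lambda\|$. The integral in (4) therefore equals $\int\omega(a_\lambda,J_*a_\lambda)\,dt+O(\varepsilon)\|a_\lambda\|^2$, and (4) again follows from tameness.

*Case 3: $\gamma$ misses $V$.* Then $a_\mu=\dot\gamma-\varepsilon Y_\mu$. Expanding gives
$$\omega(a_0,J_*a_\lambda)=\omega(\dot\gamma,J_*\dot\gamma)+\varepsilon^2\,\omega(Y_0,J_*Y_\lambda)-\varepsilon\langle w_\lambda(\gamma),\dot\gamma\rangle,$$
where $w_\lambda:M\to\mathbb R^N$ is the vector field dual to the one-form $\omega(Y_0,J_*\,\cdot)+\omega(\cdot,J_*Y_\lambda)$. The middle term has the right sign, because
$$\omega(Y_0,J_*Y_\lambda)=df(J_*Y_\lambda)=\omega_\lambda(Y_\lambda,J_*Y_\lambda)\gtrsim|df|^2 .$$
For the last term, note that $\int_0^1\dot\gamma\,dt=0$ in $\mathbb R^N$ and that the maps $w_\lambda$ are uniformly Lipschitz. Thus
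$$\int_0^1\langle w_\lambda(\gamma),\dot\gamma\rangle\,dt=\int_0^1\big\langle w_\lambda(\gamma(t))-w_\lambda(\gamma(0)),\dot\gamma(t)\big\rangle\,dt=O\big(\operatorname{length}(\gamma)^2\big)=O(\|\dot\gamma\|^2).$$
For small $\varepsilon$ we obtain
$$\int_0^1\omega(a_0,J_*a_\lambda)\,dt\ \gtrsim\ \|\dot\gamma\|^2+\varepsilon^2\|df\circ\gamma\|^2. \tag{5}$$
Since $|Y_\mu|=O(|df|)$ pointwise, this implies (4).

*Orbits.* Suppose $a_\lambda=0$. Case 2 cannot occur, since there $\|a_\lambda\|\ge\rho/2$. In Case 3, (5) shows that $\gamma$ is constant at a critical point of $f$. The linearized time-one map there is $\exp(\varepsilon DY_\lambda)$, and $DY_\lambda$ is invertible. So $1$ is not an eigenvalue once $\varepsilon|DY_\lambda|<2\pi$.

*Proof of (3).* Now let $H$ be arbitrary and let $G$ be adapted. Put
$$\eta=\|dH-dG\|_{C^0},\qquad b_\mu=\dot\gamma-X_G^\mu(\gamma),\qquad B=\big(\|b_0\|^2+\|b_\lambda\|^2\big)^{1/2}.$$
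We have $|a_\mu-b_\mu|=O(\eta)$ and $|J_t-J_*|=O(\kappa)$. Apply (4) to $G$, and call its constant $4c$. For small $\kappa$,
$$\int_0^1\omega(a_0,J_ta_\lambda)\,dt\ \ge\ 4cB^2-O(\kappa B^2+\eta B+\eta^2)\ \ge\ 2cB^2-O(\eta^2)\ \ge\ c\|a_\lambda\|^2-O(\eta^2).$$
Letting $\eta\to e(H)$ gives (3). ∎

From now on $\varepsilon,\kappa,c,C$ are fixed.

## 4. Continuation maps

A *datum* is a triple $D=(\lambda,H,J)$, where $J$ is a loop in $\mathcal J$. Data form a convex set. A datum is *regular* if, for the form $\omega_\lambda$, the Hamiltonian $H$ is nondegenerate and the pair $(H,J)$ is regular. In that case $CF(D)$ denotes the ordinary Floer complex of $(M,\omega_\lambda,H,J)$.

A *path* $\Gamma$ is a smooth family of data $(\lambda_s,H_s,J_s)_{s\in\mathbb R}$ that equals regular data $D_\pm$ for $\pm s\gg0$. Its *solutions* are the maps $v:\mathbb R\times S^1\to M$ that satisfy
$$\partial_sv+J_{s,t}\big(\partial_tv-X^{\lambda_s}_{H_s}(v)\big)=0 \tag{6}$$
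and converge to generators $\gamma_\pm$ of $CF(D_\pm)$ as $s\to\pm\infty$. The path is *regular* if the linearization of (6) is onto at every solution. Call a collection of paths *bounded* if the energies $E(v)=\iint|\partial_sv|^2$ of all their solutions have a common bound.

Put $I=[\frac13,\frac23]$. We use the following standard facts; see [Sa, §3], [AD, Chapter 11], and [FH] for signs.

**(F1)** For nondegenerate $H$, a generic $J$ is regular [FHS, Theorem 5.1 and Remark 5.3]. A path can be made regular by an arbitrarily $C^\infty$-small perturbation of $H_s$ supported in $s\in I$. A one-parameter family joining two regular paths with the same ends can be made regular as a family in the same way, keeping those two paths fixed.

**(F2)** Counting rigid solutions of a bounded regular path $\Gamma$ gives a degree-zero chain map $\Phi_\Gamma:CF(D_-)\to CF(D_+)$. Counting rigid solutions of a bounded regular family joining two such paths gives a chain homotopy between their maps.

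**(F3)** Let $\Gamma,\Gamma'$ be bounded regular paths such that $\Gamma'$ starts where $\Gamma$ ends. Let $\Gamma\#_R\Gamma'$ be $\Gamma$ followed by the translate of $\Gamma'$ by $R$. If these concatenations form a bounded collection, then for large $R$ they are regular and $\Phi_{\Gamma\#_R\Gamma'}=\Phi_{\Gamma'}\Phi_\Gamma$.

The textbooks treat constant $\lambda_s$, where boundedness is automatic. Given boundedness, their proofs apply equally when $\lambda_s$ varies, as in [BF, Z, BR]. The reasons are as follows.

- Fredholm theory, exponential decay, breaking and gluing use the Hamiltonian form of the equation only on the ends and necks. There (6) is the ordinary Floer equation of a regular datum. Elsewhere the vector field is just a smooth inhomogeneous term.
- The bundle $(v^*TM,\omega_{\lambda_s})$ is symplectic with tame complex structure $J_{s,t}$, so indices and orientations are defined as usual.
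- A bubble would be a nonconstant $J$-holomorphic sphere with $J\in\mathcal J$. None exists, because the aspherical form $\omega$ tames $J$.
- Varying $H_s$ changes the left side of (6) by an arbitrary section of $v^*TM$ compactly supported in the interior of $I\times S^1$. A cokernel element orthogonal to all such sections vanishes there, and hence everywhere by unique continuation. The Sard–Smale theorem then gives (F1) for paths and families.

So what has to be proved is the energy bound. Lemma 1 supplies it.

**Proposition 2.** *Let $D_n=(\lambda_n,H_n,J_n)$, $n\ge1$, be regular data with adapted Hamiltonians $H_1<H_2<\cdots$. Filter every $CF(D_n)$ by the $\omega$-action $\mathcal A_{H_n}$. Then the differentials are filtered, and there are filtered chain maps $\Phi_{i,j}:CF(D_i)\to CF(D_j)$, for $i<j$, such that:*

1. *$\Phi_{j,l}\Phi_{i,j}$ is homotopic to $\Phi_{i,l}$ by a filtered homotopy;*
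2. *if $\lambda_i=\lambda_j$, then $\Phi_{i,j}$ is the continuation map of a regular monotone homotopy for the form $\omega_{\lambda_i}$.*

*Proof.* Consider a path that satisfies
$$\min_{S^1\times M}\partial_sH_s\ \ge\ C\,e(H_s)^2\qquad\text{for all }s. \tag{7}$$
Let $v$ be a solution. In the notation of Lemma 1, applied to $H_s$ and the loop $v(s,\cdot)$, equation (6) reads $\partial_sv=-J_{s,t}a_{\lambda_s}$. By (1), (3) and (7),
$$\frac{d}{ds}\mathcal A_{H_s}(v(s,\cdot))=\int_0^1\omega(a_0,J_{s,t}a_{\lambda_s})\,dt+\int_0^1(\partial_sH_s)(t,v)\,dt\ \ge\ c\|a_{\lambda_s}\|^2\ \ge\ c'\|\partial_sv\|^2,$$
with a fixed constant $c'>0$. Integrating gives
$$0\le c'E(v)\le\mathcal A_{H_+}(\gamma_+)-\mathcal A_{H_-}(\gamma_-). \tag{8}$$
Each end has finitely many orbits. So the paths with given ends that satisfy (7) form a bounded collection, and every map that counts their solutions is filtered. The constant path at $D_n$ satisfies (7), so the differential of $CF(D_n)$ is filtered.

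Call a path *good* if it satisfies (7), with strict inequality for $s\in I$. Three operations preserve good paths:

- convex combination, because the left side of (7) is concave in the path and the right side is convex;
- the concatenation $\#_R$ for large $R$, which leaves the first path in place;
- sufficiently small perturbation of $H_s$ supported in $s\in I$, uniformly over a compact family, because the inequality is strict there.

Choose a smooth nondecreasing function $\beta$ with $\beta=0$ for $s\le0$, $\beta=1$ for $s\ge1$, and $\beta'>0$ on $I$. The path $(1-\beta(s))D_i+\beta(s)D_j$ is good, since its Hamiltonians are adapted and $H_i<H_j$. By (F1), perturb it to a good regular path $\Gamma_{i,j}$, and set $\Phi_{i,j}=\Phi_{\Gamma_{i,j}}$. If $\lambda_i=\lambda_j$, then $\lambda_s$ is constant along this path, and (7) gives $\partial_sH_s\ge0$. This proves the second claim.

By (F3), $\Phi_{j,l}\Phi_{i,j}$ is the map of the good regular path $\Gamma_{i,j}\#_R\Gamma_{j,l}$ for some large $R$. The segment from this path to $\Gamma_{i,l}$ consists of good paths. By (F1), perturb it to a regular family of good paths. Then (F2) gives a chain homotopy, which is filtered by (8). This proves the first claim. ∎

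## 5. Proof of Theorem B

We use the notation $T(P,h)$ of (2) for any filtered complex $P$ and any filtered chain map $h:P\to P$. The next lemma is a chain-level form of the familiar fact that interleaved direct systems have the same limit.

**Lemma 3.** *Let $\phi:P\to Q$, $\psi:Q\to P$, $h:P\to P$ and $h':Q\to Q$ be filtered chain maps. Suppose $\psi\phi\simeq h$ and $\phi\psi\simeq h'$ by filtered homotopies. Then $T(P,h)$ and $T(Q,h')$ are filtered homotopy equivalent.*

*Proof.* Write $\psi\phi-h=dk+kd$ with $k$ filtered. By (2), the map
$$(x,y)\mapsto(x+ky,\,y)$$
is a filtered chain isomorphism $T(P,h)\to T(P,\psi\phi)$, with filtered inverse $(x,y)\mapsto(x-ky,y)$. In the same way $T(Q,h')\cong T(Q,\phi\psi)$.

The maps $\phi\oplus\phi$ and $\psi\oplus\psi$ are filtered chain maps between $T(P,\psi\phi)$ and $T(Q,\phi\psi)$. On any $T(P,g)$, the filtered map $\sigma(x,y)=(0,x)$ satisfies
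$$(\delta\sigma+\sigma\delta)(x,y)=(x-gx,\,y-gy).$$
Taking $g=\psi\phi$ on $P$ and $g=\phi\psi$ on $Q$ shows that the two maps are filtered homotopy inverses. ∎

*Proof of Theorem B.* Put $\lambda_n=0$ for odd $n$ and $\lambda_n=1$ for even $n$. Choose a smooth function $\chi:M\to[0,1]$ with $\chi^{-1}(0)=K$ and $\chi=1$ near $M\setminus V$. The Hamiltonians
$$G_n=\chi\cdot(n+\varepsilon f)-\tfrac1n$$
are adapted and satisfy $G_{n+1}-G_n\ge\frac1{n(n+1)}$. They tend to $0$ on $K$ and to $+\infty$ off $K$.

By Lemma 1, every degenerate one-periodic orbit of $X^{\lambda_n}_{G_n}$ meets $V$. So $G_n$ can be made nondegenerate for $\omega_{\lambda_n}$ by an arbitrarily small perturbation compactly supported in $S^1\times V$. Indeed, such perturbations move the endpoint of an orbit through $V$ in every direction. By compactness, finitely many of them make the parametrized graph of the time-one map transverse to the diagonal for small parameters, and Sard's theorem applies.

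Let $H_n$ be such a perturbation with $|H_n-G_n|<\frac1{2n(n+1)}$. The $H_n$ are adapted and strictly increasing, and they have the same pointwise limit as the $G_n$. By (F1), choose $J_n$ so that $D_n=(\lambda_n,H_n,J_n)$ is regular.

Apply Proposition 2, and put
$$P=\bigoplus_{n\text{ odd}}CF(D_n),\qquad Q=\bigoplus_{n\text{ even}}CF(D_n).$$
The maps $\Phi_{n,n+2}$ sum to $h:P\to P$ and $h':Q\to Q$. By the second claim of Proposition 2, $T(P,h)$ is the telescope of an acceleration datum $\mathcal D$ for $(K,\omega)$, and $T(Q,h')$ is the telescope of an acceleration datum $\mathcal D'$ for $(K,\omega')$. By Lemma 1, each of their orbits is constant or lies in $U$.

The maps $\Phi_{n,n+1}$ sum to $\phi:P\to Q$ and $\psi:Q\to P$. By the first claim of Proposition 2, $\psi\phi\simeq h$ and $\phi\psi\simeq h'$ by filtered homotopies. Lemma 3 finishes the proof. ∎

## 6. Proof of Theorem A

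**Lemma 4.** *If $\omega,\omega'$ are $U$-comparable, then $\int u^*\omega=\int u^*\omega'$ for every smooth map $u:(D^2,\partial D^2)\to(M,U)$.*

*Proof.* Suppose that $\eta=\int u^*\omega'-\int u^*\omega$ is nonzero. After reversing the orientation of $u$ if necessary, $\eta>0$.

Let $p=u(1)$, and take a Darboux ball in $U$ centred at $p$. It contains round discs of every sufficiently small area whose boundaries pass through $p$. Their multiple covers with either orientation, together with the constant disc, realize every real number as an area. Each of these discs has the same area for $\omega$ and $\omega'$, since it lies in $U$.

Let $u_k$ be the boundary connected sum at $p$ of $z\mapsto u(z^k)$ with such a disc of area $-k\int u^*\omega$. (To make $u_k$ smooth, first precompose both discs with a degree-one self-map of $(D^2,\partial D^2)$ that is constant near the joining point. This does not change areas.) Then $u_k$ has boundary in $U$, and
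$$\int u_k^*\omega=0,\qquad\int u_k^*\omega'=k\eta\to+\infty .$$
This contradicts comparability. ∎

*Proof of Theorem A.* Take $\mathcal D$ and $\mathcal D'$ from Theorem B. Every generator of $\operatorname{tel}(\mathcal D')$ has the same action for $\omega$ and $\omega'$: for a constant orbit use the constant cap, and for an orbit in $U$ use Lemma 4. So the equivalence of Theorem B is filtered when each telescope carries its own action filtration. By §2 it induces a homotopy equivalence of the completed telescopes. Therefore
$$SH^*_M(K,\omega)\cong SH^*_M(K,\omega').\qquad∎$$
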